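\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Large Deviations for Multiscale Diffusions via Feedback Tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviations principle of Dupuis and Spiliopoulos for small noise diffusions with locally periodic, rapidly oscillating coefficients. One family of exponential martingales yields both bounds in all three regimes. For the lower bound the tilt is taken proportional to the displacement from the target path, and the likelihood ratio is estimated path by path. No limit theorem for controlled processes and no differentiability of the local rate function or of the Hamiltonian is needed. The proof works for Lipschitz coefficients. It also covers the third regime in every dimension with full dependence on the slow variable, as Dupuis and Spiliopoulos conjectured.
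\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Dupuis and Spiliopoulos \cite{DS}. That theorem concerns the solution $X^\eps=\{X^\eps_t,0\le t\le 1\}$ in $\R^d$ of
\begin{equation}\label{Eq:SDE}
dX^\eps_t=\left[\frac{\eps}{\delta}b\left(X^\eps_t,\frac{X^\eps_t}{\delta}\right)+c\left(X^\eps_t,\frac{X^\eps_t}{\delta}\right)\right]dt+\sqrt{\eps}\,\sigma\left(X^\eps_t,\frac{X^\eps_t}{\delta}\right)dW_t,\qquad X^\eps_0=x_0.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, the coefficients are periodic in their second argument, and $\delta=\delta(\eps)$ vanishes with $\eps$. The rate function depends on which of three regimes is in force:
\[
\lim_{\eps\downarrow0}\frac{\eps}{\delta}=
\begin{cases}
\infty&\text{Regime 1,}\\
\gamma\in(0,\infty)&\text{Regime 2,}\\
\gamma=0&\text{Regime 3.}
\end{cases}
\]

The proof in \cite{DS} starts from a stochastic control representation and identifies the weak limits of controlled processes and their occupation measures. For the large deviations lower bound it then constructs, regime by regime, a nearly optimal control under which the process converges to a given path. In Regime 2 this requires ergodic control theory, strict convexity of the Hamiltonian, and continuity in the slow variable of an optimal feedback and its invariant measure. In Regime 3 the fast motion need not be uniquely ergodic. There the bound is asserted only if $d=1$ or if $c$ and $\sigma$ do not depend on the slow variable, and the general case is left as a conjecture.

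We avoid studying the controlled process. Given a target path $\psi$, on each interval $[t_k,t_{k+1}]$ of a time grid we tilt the law of $X^\eps$ by the momentum
\[
p_k=K(\psi_{t_k}-X^\eps_{t_k}),
\]
where $K$ is large, and we stop tilting when $X^\eps$ leaves a tube around $\psi$. Young's inequality and the expansion of a square show that, up to small errors, the likelihood ratio $M$ satisfies
\[
\eps\ln M\le S(\psi)-\tfrac K2|X^\eps-\psi|^2,
\]
where $S$ is the rate function and the last term is evaluated when the tilting stops. Thus paths that leave the tube contribute almost nothing to $\E M=1$, and the tube must have probability at least about $e^{-S(\psi)/\eps}$. This argument is the same in all regimes, and it proves the conjecture at no extra cost. The regime enters only through the corrector used to define the tilt, which comes from a linear elliptic equation on the torus.

The three regimes were analyzed by Freidlin and Sowers \cite{FS} for coefficients without slow dependence, after earlier work of Baldi \cite{Baldi}. Principal eigenvalues describe the rate function in \cite{FS,Veretennikov}, and the method of \cite{DS} is extended to slow-fast systems in \cite{Spiliopoulos}. The works closest to ours in method are those of Feng and Kurtz \cite{FK} and Puhalskii \cite{Puhalskii}. As in \cite{FK}, we apply the nonlinear generator to perturbed test functions in the sense of Evans \cite{Evans}. That approach, followed also in \cite{BCG,KS}, continues with a comparison principle for viscosity solutions and a control representation of the limit; we need neither. As in \cite{Puhalskii}, we work with exponential martingales, and our upper bound is the standard argument based on them. Our rule for $p_k$ is modeled on Blackwell's approachability strategy \cite{Blackwell} and the extremal aiming of Krasovskii and Subbotin \cite{KrasovskiiSubbotin}, and it parallels the quadratic penalty in proofs of comparison principles. We do not know of an earlier use of it for this problem. Finally, Lemma \ref{L:Limit} is a version for Lipschitz coefficients of the vanishing viscosity limit in Aubry--Mather theory, and it uses devices familiar from that subject \cite{Mane,Gomes,MitakeTran}.

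Section \ref{S:Main} states the theorem and the one analytic proposition on which it rests. Section \ref{S:Rate} rewrites the rate function and defines the change of measure. Sections \ref{S:Upper} and \ref{S:Lower} prove the two bounds for all regimes at once. The analytic proposition is proved in Section \ref{S:Regime1} for Regime 1 and in Section \ref{S:Regime23} for Regimes 2 and 3. No result of \cite{DS} is used.

\section{Preliminaries and statement of the main result}\label{S:Main}

Let $\{\mathfrak F_t\}$ be the underlying filtration. We write $\Y=\mathbb T^d$, $\Z=\R^d$, $a=\sigma\sigma^T$ and $A:B=\sum_{j,k}A_{jk}B_{jk}$. The space $\mathcal C=\mathcal C([0,1];\R^d)$ carries the supremum norm $\|\cdot\|$. Throughout, $\eps$ is small. Constants $C$ depend only on $d$, the coefficients and $\gamma$, while constants $C_R$ may also depend on $R$.

\begin{condition}\label{A:1}
The coefficients $b,c,\sigma$ are bounded Lipschitz functions on $\R^d\times\Y$, and $a$ is uniformly positive definite.
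\end{condition}

Let $\Lop^1_x=b(x,y)\cdot\nabla_y+\frac12a(x,y):\nabla_y^2$, and let $\mu(dy|x)$ be its invariant probability measure on $\Y$. The next condition is imposed in Regime 1 only.

\begin{condition}\label{A:2}
For every $x$ we have $\int_\Y b(x,y)\mu(dy|x)=0$.
\end{condition}

In that case the cell problem $\Lop^1_x\chi(x,\cdot)=-b(x,\cdot)$ has an $\R^d$-valued solution, unique up to a constant. We normalize it by $\chi(x,0)=0$ and set $J=\mathrm{Id}+\partial_y\chi$, which does not depend on the normalization. The following two definitions are those of \cite{DS}.

\begin{definition}
For $(x,y,z)\in\R^d\times\Y\times\Z$, with all coefficients evaluated at $(x,y)$, put
\begin{align*}
\lambda(x,y,z)&=J(c+\sigma z),&\Lop_{z,x}&=\Lop^1_x&&\text{in Regime 1,}\\
\lambda(x,y,z)&=\gamma b+c+\sigma z,&\Lop_{z,x}&=\lambda(x,y,z)\cdot\nabla_y+\tfrac\gamma2a:\nabla_y^2&&\text{in Regimes 2 and 3.}
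\end{align*}
\end{definition}

\begin{definition}
Let $\phi\in\mathcal C$ be absolutely continuous, and let $\rP$ be a probability measure on $\Z\times\Y\times[0,1]$ with $\int|z|^2d\rP<\infty$ whose last marginal is Lebesgue measure. The pair $(\phi,\rP)$ is viable if, for all $t\in[0,1]$ and $f\in C^2(\Y)$,
\[
\phi_t=x_0+\int_{\Z\times\Y\times[0,t]}\lambda(\phi_s,y,z)\rP(dzdyds),\qquad
\int_{\Z\times\Y\times[0,t]}\Lop_{z,\phi_s}f(y)\rP(dzdyds)=0.
\]
\end{definition}

In Regime 3 one may equally use $f\in C^1(\Y)$, by density.

\begin{theorem}\label{T:Main}
Consider any of the three regimes and any $d\ge1$. Assume Condition \ref{A:1}, and in Regime 1 also Condition \ref{A:2}. With $\inf\emptyset=\infty$, let
\[
S(\phi)=\inf\left\{\frac12\int|z|^2\rP(dzdydt):(\phi,\rP)\text{ is viable}\right\}.
\]
Then $S$ has compact level sets in $\mathcal C$, and $\{X^\eps\}$ satisfies the large deviations principle with rate function $S$. In particular, for each bounded continuous $h:\mathcal C\to\R$,
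\begin{equation}\label{Eq:Laplace}
\lim_{\eps\downarrow0}-\eps\ln\E\left[e^{-h(X^\eps)/\eps}\right]=\inf_{\phi\in\mathcal C}[S(\phi)+h(\phi)].
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.9]{DS}. It dispenses with the extra smoothness assumed there in Regime 1, and with the restrictions in Regime 3 whose removal is conjectured in \cite[Remark 2.10]{DS}. We do not reprove the separate results of \cite{DS} on limits of controlled processes and on the regularity of optimal controls.
\end{remark}

Let $\mathcal M(x)$ be the convex set of probability measures $\rQ$ on $\Z\times\Y$ such that $\int|z|^2d\rQ<\infty$ and $\int\Lop_{z,x}f(y)\,d\rQ=0$ for all $f\in C^2(\Y)$. Define the Hamiltonian and the local rate function by
\[
H(x,p)=\sup_{\rQ\in\mathcal M(x)}\int\left[p\cdot\lambda(x,y,z)-\tfrac12|z|^2\right]d\rQ,\qquad
L(x,\beta)=\sup_{p\in\R^d}[p\cdot\beta-H(x,p)].
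\]
The generator of \eqref{Eq:SDE} and its nonlinear counterpart act on $F\in C^2(\R^d)$ by
\[
\mathcal A^\eps F(\xi)=\left(\frac\eps\delta b+c\right)\cdot\nabla F+\frac\eps2a:\nabla^2F,\qquad
\mathcal H^\eps F(\xi)=\mathcal A^\eps F+\frac12|\sigma^T\nabla F|^2,
\]
with coefficients evaluated at $(\xi,\xi/\delta)$. Everything we need to know about the fast variable is in the next statement, which is proved in Sections \ref{S:Regime1} and \ref{S:Regime23}.

\begin{proposition}\label{P:Test}
Under the hypotheses of Theorem \ref{T:Main} the following hold.
\begin{enumerate}
\item[(i)] $H$ is continuous, $H(x,0)=0$, and $C^{-1}|p|^2-C\le H(x,p)\le C(1+|p|^2)$.
\item[(ii)] There are functions $F=F^\eps_{x,p}\in C^2(\R^d)$, with $F^\eps_{x,p}(\xi)$ continuous in $(x,p,\xi)$, such that for $x,\xi\in\R^d$ and $|p|\le R$,
\[
|F(\xi)-p\cdot\xi|\le o(1),\qquad|\nabla F(\xi)|\le C_R,\qquad
|\mathcal H^\eps F(\xi)-H(x,p)|\le C_R(|\xi-x|\wedge1)+o(1).
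\]
As $\eps\downarrow0$, the terms $o(1)$ vanish uniformly in $\xi$ and locally uniformly in $(x,p)$.
\end{enumerate}
\end{proposition}

\section{The rate function and the change of measure}\label{S:Rate}

\subsection{Two representations of the rate function}

By Proposition \ref{P:Test}(i), for bounded $\beta$ the supremum defining $L$ can be restricted to a bounded set of $p$. Hence $L$ is continuous. The same proposition gives
\begin{equation}\label{Eq:LBounds}
L\ge0,\qquad C^{-1}|\beta|^2-C\le L(x,\beta)\le C(1+|\beta|^2).
\end{equation}

\begin{lemma}\label{L:Action}
If $\phi$ is absolutely continuous and $\phi_0=x_0$, then $S(\phi)=\int_0^1L(\phi_t,\dot\phi_t)dt$. Otherwise $S(\phi)=\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal M(x,\beta)=\{\rQ\in\mathcal M(x):\int\lambda(x,y,z)d\rQ=\beta\}$, and let $\ell(x,\beta)$ be the infimum of $\frac12\int|z|^2d\rQ$ over this set. The function $\ell(x,\cdot)$ is convex and nonnegative, with Legendre transform $H(x,\cdot)$. Its lower semicontinuous envelope is therefore the finite function $L(x,\cdot)$. So its domain is convex and dense, hence all of $\R^d$. A finite convex function is continuous, and thus $\ell=L$.

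Disintegrate $\rP=\rP_t(dzdy)dt$ and use a countable dense set of $f\in C^2(\Y)$. The two identities defining viability then say that $\phi_0=x_0$ and $\rP_t\in\mathcal M(\phi_t,\dot\phi_t)$ for a.e.\ $t$. This proves the second assertion and the inequality $\ge$ in the first.

For the converse, suppose the integral is finite, and fix $\eta>0$ and a Borel version of $\dot\phi$. The pairs $(t,\rQ)$ with $\rQ\in\mathcal M(\phi_t,\dot\phi_t)$ and $\frac12\int|z|^2d\rQ\le L(\phi_t,\dot\phi_t)+\eta$ form a Borel set with nonempty $t$-sections. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}, such a set contains the graph of a Lebesgue measurable map $t\mapsto\rP_t$. The pair $(\phi,\rP_tdt)$ is viable, with cost at most $\int_0^1L(\phi_t,\dot\phi_t)dt+\eta$.
\end{proof}

By a step function we mean one with finitely many jumps, all at rational times.

\begin{lemma}\label{L:Dual}
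If $\phi\in\mathcal C$ and $\phi_0=x_0$, then $S(\phi)=\sup_p\Phi_p(\phi)$, where $p$ ranges over step functions $[0,1]\to\R^d$ and
\[
\Phi_p(\phi)=\int_0^1p(t)\cdot d\phi_t-\int_0^1H(\phi_t,p(t))dt.
\]
\end{lemma}

\begin{proof}
Call the supremum $s$. Lemma \ref{L:Action} gives $s\le S(\phi)$, so assume $s<\infty$. Since $\int p\cdot d\phi\le s+C(1+\|p\|_{L^2}^2)$, the functional $p\mapsto\int p\cdot d\phi$ is bounded in the $L^2$ norm. Hence $\phi$ is absolutely continuous with $\dot\phi\in L^2$. By dominated convergence, $\Phi_p(\phi)\le s$ extends to all bounded measurable $p$. If $q_1=0,q_2,\dots$ is dense in $\R^d$, it follows that
\[
\int_0^1\max_{j\le N}\left[q_j\cdot\dot\phi_t-H(\phi_t,q_j)\right]dt\le s.
\]
Monotone convergence as $N\to\infty$ gives $S(\phi)\le s$.
\end{proof}

\subsection{The change of measure}

For $n\ge1$ and $0\le k\le n$ let $t_k=k/n$. For $\phi\in\mathcal C$ set
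\[
\Delta_k\phi=\phi_{t_{k+1}}-\phi_{t_k},\qquad
w_n(\phi)=\max_{k<n}\sup_{t\in[t_k,t_{k+1}]}|\phi_t-\phi_{t_k}|.
\]

\begin{lemma}\label{L:Tilt}
Fix $n$ and $R$. For $0\le k<n$ let $p_k$ be an $\mathfrak F_{t_k}$-measurable vector, possibly depending on $\eps$, with $|p_k|\le R$. There is a random variable $M>0$ with $\E M=1$ and $\E M^2\le e^{C_R/\eps}$ such that
\[
\left|\eps\ln M-\sum_{k<n}\left[p_k\cdot\Delta_kX^\eps-\frac1nH(X^\eps_{t_k},p_k)\right]\right|\le C_Rw_n(X^\eps)+o(1).
\]
For each $A<\infty$, the term $o(1)$ vanishes as $\eps\downarrow0$ uniformly on the event $\{\|X^\eps\|\le A\}$.
\end{lemma}

\begin{proof}
Let $F_k$ be the function $F^\eps_{x,p}$ with $(x,p)=(X^\eps_{t_k},p_k)$. Put $u_t=\sigma^T(X^\eps_t,X^\eps_t/\delta)\nabla F_k(X^\eps_t)$ for $t\in[t_k,t_{k+1})$, and
\[
M=\exp\left\{\frac1{\sqrt\eps}\int_0^1u_t\cdot dW_t-\frac1{2\eps}\int_0^1|u_t|^2dt\right\}.
\]
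The two moment statements hold because $|u|\le C_R$. By It\^o's formula, applied on each interval conditionally on $\mathfrak F_{t_k}$,
\[
\eps\ln M=\sum_{k<n}\left[F_k(X^\eps_{t_{k+1}})-F_k(X^\eps_{t_k})-\int_{t_k}^{t_{k+1}}\mathcal H^\eps F_k(X^\eps_t)dt\right].
\]
Now insert the estimates of Proposition \ref{P:Test}(ii).
\end{proof}

\section{Large deviations upper bound and compactness of level sets}\label{S:Upper}

\subsection{Upper bound}

Let $E\subset\mathcal C$ be closed. We show that
\begin{equation}\label{Eq:Upper}
\limsup_{\eps\downarrow0}\eps\ln\Prob(X^\eps\in E)\le-\inf_ES.
\end{equation}
Fix $\alpha<\inf_ES$. We claim that each $\phi\in\mathcal C$ lies in an open ball $B$ with
\begin{equation}\label{Eq:Local}
\limsup_{\eps\downarrow0}\eps\ln\Prob(X^\eps\in B\cap E)\le-\alpha.
\end{equation}
This is trivial if $\phi\notin E$ or $\phi_0\ne x_0$. Otherwise Lemma \ref{L:Dual} gives a step function $p$, bounded by some $R$, with $\Phi_p(\phi)>\alpha$. Choose a grid containing its jumps, and let $p_k$ be its value on $(t_k,t_{k+1})$. If the grid is fine enough, then
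\[
\sum_{k<n}\left[p_k\cdot\Delta_k\phi-\frac1nH(\phi_{t_k},p_k)\right]-C_Rw_n(\phi)>\alpha.
\]
By continuity this persists on a ball $B$ around $\phi$. Lemma \ref{L:Tilt} gives $1=\E M\ge e^{(\alpha-o(1))/\eps}\Prob(X^\eps\in B)$, which proves \eqref{Eq:Local}.

Next let $Z^\eps_t$ have components $F^\eps_{x_0,e_j}(X^\eps_t)$, where $e_1,\dots,e_d$ is the standard basis. By Proposition \ref{P:Test}(ii), $\|Z^\eps-X^\eps\|\to0$ uniformly, and $Z^\eps$ is an It\^o process with drift bounded by $C$ and diffusion coefficient bounded by $C\sqrt\eps$. The set
\[
\mathcal K_N=\{\phi\in\mathcal C:|\phi_0|\le N\text{ and }w_n(\phi)\le Nn^{-1/3}\text{ for all }n\}
\]
is compact. For large $N$ and small $\eps$, the exponential martingale inequality gives
\[
\Prob(Z^\eps\notin\mathcal K_N)\le\sum_{n\ge1}2dn\,e^{-N^2n^{1/3}/(C\eps)}\le e^{-N/\eps}.
\]
Take such an $N$ with $N\ge\alpha$, and cover $\mathcal K_N$ by finitely many balls satisfying \eqref{Eq:Local}. For small $\eps$, their union contains $X^\eps$ whenever $Z^\eps\in\mathcal K_N$. Thus the left side of \eqref{Eq:Upper} is at most $-\alpha$, and \eqref{Eq:Upper} follows.

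\subsection{Compactness of level sets}

Each $\Phi_p$ is continuous, so $\{S\le s\}$ is closed by Lemma \ref{L:Dual}. By \eqref{Eq:LBounds} and Lemma \ref{L:Action}, its elements start at $x_0$ and satisfy $\int_0^1|\dot\phi_t|^2dt\le C(1+s)$. It is therefore compact by the Arzel\`a--Ascoli theorem.

\section{Large deviations lower bound}\label{S:Lower}

We first record a consequence of the upper bound. Consider the continuous seminorm
\[
V_n(\phi)=\Bigg(\sum_{k<n}\sup_{t\in[t_k,t_{k+1}]}|\phi_t-\phi_{t_k}|^2\Bigg)^{1/2}\ge w_n(\phi).
\]
If $S(\phi)<\infty$, then $V_n(\phi)^2\le n^{-1}\int_0^1|\dot\phi_t|^2dt\le C(1+S(\phi))/n$. Applying \eqref{Eq:Upper} to $\{V_n\ge\rho\}$, we get
\begin{equation}\label{Eq:Rough}
\lim_{n\to\infty}\limsup_{\eps\downarrow0}\eps\ln\Prob(V_n(X^\eps)\ge\rho)=-\infty\qquad\text{for every }\rho>0.
\end{equation}

\begin{proposition}\label{P:Lower}
Let $S(\psi)<\infty$ and $\eta\in(0,1)$. For all sufficiently small $r>0$,
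\[
\liminf_{\eps\downarrow0}\eps\ln\Prob(\|X^\eps-\psi\|<3r)\ge-S(\psi)-2\eta.
\]
\end{proposition}

\begin{proof}
By continuity of $L$, \eqref{Eq:LBounds} and dominated convergence, all small $r$ satisfy
\begin{equation}\label{Eq:Tube}
\int_0^1\sup_{|x-\psi_t|\le2r}L(x,\dot\psi_t)dt\le S(\psi)+\eta.
\end{equation}
Put $K=2(S(\psi)+3)/r^2$ and $R=Kr$, and let $C_R$ be the constant of Lemma \ref{L:Tilt}. Choose $\rho\in(0,r]$ with $2K\rho^2+C_R\rho<\eta$. By \eqref{Eq:Rough} we can then fix $n$ such that $V_n(\psi)\le\rho$ and the event $G=\{V_n(X^\eps)<\rho\}$ satisfies $e^{C_R/\eps}\Prob(G^c)\to0$.

Write $D=X^\eps-\psi$. Let $\kappa$ be the first $k\le n$ with $|D_{t_k}|\ge r$, and let $\kappa=n$ if there is none. Let $M$ be given by Lemma \ref{L:Tilt} for
\[
p_k=-KD_{t_k}1_{\{k<\kappa\}}.
\]
If $k<\kappa$ and $t\in[t_k,t_{k+1}]$, then $|X^\eps_{t_k}-\psi_t|\le2r$. The inequality $p\cdot\beta-H(x,p)\le L(x,\beta)$, the identity $H(x,0)=0$ and \eqref{Eq:Tube} therefore give
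\[
\sum_{k<n}\left[p_k\cdot\Delta_k\psi-\frac1nH(X^\eps_{t_k},p_k)\right]\le\sum_{k<\kappa}\int_{t_k}^{t_{k+1}}L(X^\eps_{t_k},\dot\psi_t)dt\le S(\psi)+\eta.
\]
Since $D_0=0$, expanding $|D_{t_k}+\Delta_kD|^2$ and summing gives
\[
\sum_{k<n}p_k\cdot\Delta_kD=-\frac K2|D_{t_\kappa}|^2+\frac K2\sum_{k<\kappa}|\Delta_kD|^2.
\]
On $G$ we have $V_n(D)\le2\rho$, $w_n(X^\eps)\le\rho$ and $\|X^\eps\|\le|x_0|+n\rho$. Add the last two displays and apply Lemma \ref{L:Tilt}. For small $\eps$ we obtain
\[
\eps\ln M\le S(\psi)+2\eta-\frac K2|D_{t_\kappa}|^2\qquad\text{on }G.
\]
If $|D_{t_\kappa}|\ge r$, the right side is at most $-1$. Otherwise $|D_{t_k}|<r$ for every $k$, and on $G$ this implies $\|D\|<3r$. Using the Cauchy--Schwarz inequality on $G^c$, we conclude that
\[
1=\E M\le e^{(S(\psi)+2\eta)/\eps}\,\Prob(\|D\|<3r)+e^{-1/\eps}+\left(e^{C_R/\eps}\Prob(G^c)\right)^{1/2}.
\]
The last two terms tend to zero, which proves the proposition.
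\end{proof}

Proposition \ref{P:Lower} gives the lower bound for open sets. Together with Section \ref{S:Upper} it establishes the large deviations principle, and \eqref{Eq:Laplace} is then Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. To complete the proof of Theorem \ref{T:Main}, it remains to prove Proposition \ref{P:Test}.

\section{Regime 1: test functions and an explicit representation}\label{S:Regime1}

We use the following classical facts about the uniformly elliptic operator $\Lop^1_x$ on the torus.
\begin{enumerate}
\item[(a)] $\mu(dy|x)\ge C^{-1}dy$.
\item[(b)] For Lipschitz $g$, the equation $\Lop^1_xf=\int g\,d\mu(\cdot|x)-g$ has a unique $C^2$ solution with $f(0)=0$, and $\|f\|_{C^2}\le C\|g\|_{C^{0,1}}$.
\item[(c)] $\|f\|_{C^1}\le C\|\Lop^1_xf\|_\infty$ for all $f\in C^2(\Y)$ with $f(0)=0$.
\end{enumerate}
They come from the Fredholm alternative \cite[Chapter 3]{BLP} and the Harnack, Schauder and $W^{2,q}$ estimates \cite[Theorems 8.20, 6.2 and 9.11]{GT}. The constants depend only on $d$ and the bounds in Condition \ref{A:1}, and so not on $x$.

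\begin{proof}[Proof of Proposition \ref{P:Test} in Regime 1]
By (b), $\|\chi(x,\cdot)\|_{C^2}\le C$. Hence
\begin{equation}\label{Eq:Chi}
\Lop^1_x\chi(x',\cdot)+b(x,\cdot)=(\Lop^1_x-\Lop^1_{x'})\chi(x',\cdot)+b(x,\cdot)-b(x',\cdot)=O(|x-x'|).
\end{equation}
The left side equals $\Lop^1_x[\chi(x',\cdot)-\chi(x,\cdot)]$, so (c) shows that $\chi$ and $J$ are Lipschitz in $x$ as well as in $y$. Thus for $|p|\le R$ the function
\[
g_p(x,y)=\max_z\left[p\cdot\lambda(x,y,z)-\tfrac12|z|^2\right]=p\cdot Jc+\tfrac12|\sigma^TJ^Tp|^2
\]
is bounded and Lipschitz in $(x,y)$, with constants $C_R$.

(i). By (b), a measure with finite second moment belongs to $\mathcal M(x)$ exactly when its $y$-marginal is $\mu(\cdot|x)$. Therefore
\begin{equation}\label{Eq:H1}
H(x,p)=\int_\Y g_p(x,y)\mu(dy|x).
\end{equation}
This gives $H(x,0)=0$ and the upper bound on $H$. The lower bound follows from (a), because $\int J\,dy=\mathrm{Id}$ implies $\int|J^Tp|^2dy\ge|p|^2$.

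Let $f=f_{x,p}$ solve $\Lop^1_xf=H(x,p)-g_p(x,\cdot)$ with $f(0)=0$. Then $\|f\|_{C^2}\le C_R$, and so for all $\xi$ and $y$,
\begin{equation}\label{Eq:Frozen}
|g_p(\xi,y)+\Lop^1_\xi f(y)-H(x,p)|\le C_R(|\xi-x|\wedge1).
\end{equation}
Integration against $\mu(dy|\xi)$ gives $|H(\xi,p)-H(x,p)|\le C_R|\xi-x|$. Since $H$ is a quadratic polynomial in $p$, it is jointly continuous. By (c), $f_{x,p}$ is then continuous in $(x,p)$ too.

(ii). Let $\tilde\chi$ be the convolution of $\chi$, in the variable $x$ only, with a standard mollifier of radius $\delta$. The Lipschitz bounds above and \eqref{Eq:Chi} show that $\tilde\chi$, $\partial_x\tilde\chi$, $\partial_x\partial_y\tilde\chi$ and $\delta\partial_x^2\tilde\chi$ are bounded by $C$, and that
\[
\mathrm{Id}+\partial_y\tilde\chi=J+O(\delta),\qquad\Lop^1_\xi\tilde\chi(\xi,\cdot)+b(\xi,\cdot)=O(\delta).
\]
Put $\Psi(\xi)=\xi+\delta\tilde\chi(\xi,\xi/\delta)$. Evaluating at $(\xi,y)=(\xi,\xi/\delta)$ and using $\delta\le\eps$, we find
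\[
\mathcal A^\eps\Psi=\frac\eps\delta(b+\Lop^1_\xi\tilde\chi)+(\mathrm{Id}+\partial_y\tilde\chi)c+\partial_x\tilde\chi\,(\eps b+\delta c)+\eps a:\partial_x\partial_y\tilde\chi+\frac{\eps\delta}2a:\partial_x^2\tilde\chi=Jc+O(\eps).
\]
Now define
\[
F(\xi)=p\cdot\Psi(\xi)+\frac{\delta^2}\eps f_{x,p}(\xi/\delta).
\]
Up to errors bounded by $C_R(\eps+\delta/\eps)$, we have $F=p\cdot\xi$, $\nabla F=J^Tp$ and $\mathcal A^\eps F=p\cdot Jc+\Lop^1_\xi f$. To the same accuracy, $\mathcal H^\eps F=g_p(\xi,y)+\Lop^1_\xi f(y)$. Since $\delta/\eps\to0$, the claim follows from \eqref{Eq:Frozen}.
\end{proof}

\begin{remark}
The Legendre transform of \eqref{Eq:H1} is $L(x,\beta)=\frac12(\beta-\bar c(x))^T\bar a(x)^{-1}(\beta-\bar c(x))$, where $\bar c=\int Jc\,d\mu$ and $\bar a=\int JaJ^Td\mu$. This is the explicit formula of \cite{DS,FS}.
\end{remark}

\section{Regimes 2 and 3: test functions and an eigenvalue representation}\label{S:Regime23}

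We solve the cell problem at the actual ratio $\nu=\eps/\delta$, not at its limit $\gamma$. The problem is then elliptic even in Regime 3. We use two classical facts about a uniformly elliptic linear operator $\mathcal E=A:\nabla^2+B\cdot\nabla+U$ with bounded Lipschitz coefficients.
\begin{enumerate}
\item[(d)] On the torus, $\mathcal E$ has exactly one eigenvalue with a positive $C^2$ eigenfunction, and this eigenfunction is unique up to a factor. This is the Krein--Rutman theorem; see \cite{Pinsky}.
\item[(e)] If $w>0$ solves $\mathcal Ew=0$ on $\R^d$, then for every $\zeta$ the $C^{2,1/2}$ norm of $w$ on the unit ball around $\zeta$ is at most a constant times $w(\zeta)$. The constant depends only on $d$, the ellipticity constant and the $C^{0,1}$ norms of the coefficients. This combines the Harnack and Schauder estimates \cite[Theorems 8.20 and 6.2]{GT}.
\end{enumerate}

\begin{lemma}\label{L:Cell}
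For $\nu\in(0,\gamma+1]$ and $x,p\in\R^d$ there is a unique pair $\theta=\theta(\nu,x,p)\in\R$, $f\in C^2(\Y)$ with $f(0)=0$ and
\begin{equation}\label{Eq:Cell}
(\nu b+c)\cdot(p+\nabla f)+\frac12|\sigma^T(p+\nabla f)|^2+\frac\nu2a:\nabla^2f=\theta,
\end{equation}
where the coefficients are evaluated at $(x,y)$. We have $\theta(\nu,x,0)=0$ and $C^{-1}|p|^2-C\le\theta\le C(1+|p|^2)$. The function $f$ depends continuously on $(x,p)$, and for $|p|\le R$,
\begin{equation}\label{Eq:CellBounds}
|f|+|\nabla f|+\nu|\nabla^2f|\le C_R.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{Eq:Cell} says that $e^{f/\nu}$ is an eigenfunction, with eigenvalue $\theta$, of
\[
\frac{\nu^2}2a:\nabla^2+\nu(\nu b+c+ap)\cdot\nabla+U,\qquad U=(\nu b+c)\cdot p+\frac12|\sigma^Tp|^2.
\]
So (d) gives existence and uniqueness. Evaluating \eqref{Eq:Cell} at a minimum and at a maximum of $f$ gives $\min_yU\le\theta\le\max_yU$, which proves the assertions about $\theta$.

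Next, $w(\zeta)=\exp\{p\cdot\zeta+f(\nu\zeta)/\nu\}$ satisfies
\[
\frac{\nabla w}w=p+\nabla f,\qquad\frac{\nabla^2w}w=(p+\nabla f)(p+\nabla f)^T+\nu\nabla^2f,
\]
with the derivatives of $f$ taken at $\nu\zeta$. Hence $w$ is a positive solution on $\R^d$ of
\[
\frac12a(x,\nu\zeta):\nabla^2w+(\nu b+c)(x,\nu\zeta)\cdot\nabla w-\theta w=0.
\]
This equation meets the hypotheses of (e) uniformly in $x$, $\nu\le\gamma+1$ and $|p|\le R$. Thus $|\nabla w|+|\nabla^2w|\le C_Rw$, which gives \eqref{Eq:CellBounds}. For fixed $\nu$, (e) also bounds $f$ in $C^{2,1/2}(\Y)$. Continuity in $(x,p)$ follows by compactness and uniqueness.
\end{proof}

\begin{lemma}\label{L:Limit}
If $\nu_n>0$ and $(\nu_n,x_n,p_n)\to(\gamma,x,p)$, then $\theta_n=\theta(\nu_n,x_n,p_n)\to H(x,p)$.
\end{lemma}

\begin{proof}
Let $f_n$ be the corresponding solution of \eqref{Eq:Cell}. With coefficients evaluated at $(x_n,y)$, put $v_n(y,z)=\nu_nb+c+\sigma z$ and $u_n(y)=\sigma^T(p_n+\nabla f_n)$. Completing the square in \eqref{Eq:Cell} gives, for all $y$ and $z$,
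\begin{equation}\label{Eq:Square}
p_n\cdot v_n-\frac12|z|^2+\left[v_n\cdot\nabla+\frac{\nu_n}2a:\nabla^2\right]f_n=\theta_n-\frac12|z-u_n(y)|^2.
\end{equation}

With $z=u_n(y)$, the operator in brackets generates a diffusion on $\Y$. Let $\rQ_n$ be the image of an invariant probability measure of this diffusion under $y\mapsto(u_n(y),y)$. Integrating \eqref{Eq:Square} gives $\theta_n=\int[p_n\cdot v_n-\frac12|z|^2]d\rQ_n$. By \eqref{Eq:CellBounds}, the measures $\rQ_n$ are supported in one compact set. On this set the coefficients of the operator in brackets converge uniformly to those of $\Lop_{z,x}$. Hence every weak limit point of $\rQ_n$ lies in $\mathcal M(x)$, and $\limsup\theta_n\le H(x,p)$.

For the reverse inequality it is enough to find $\tilde f_n\in C^2(\Y)$ such that, uniformly in $(y,z)$,
\begin{equation}\label{Eq:Sub}
p\cdot\lambda(x,y,z)-\frac12|z|^2+\Lop_{z,x}\tilde f_n(y)\le\theta_n+o(1)(1+|z|).
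\end{equation}
Indeed, integrating against an arbitrary $\rQ\in\mathcal M(x)$ then gives $H(x,p)\le\liminf\theta_n$.

If $\gamma>0$, the functions $f_n$ are bounded in $C^2$, and \eqref{Eq:Square} shows that $\tilde f_n=f_n$ works. If $\gamma=0$, let $\varrho_n$ be a standard mollifier of radius $\sqrt{\nu_n}$ and take $\tilde f_n=\varrho_n*f_n$. Fix $z$ and convolve \eqref{Eq:Square} in $y$ with $\varrho_n$. The right side stays at most $\theta_n$. Since $\nabla f_n$ is bounded and the coefficients are Lipschitz,
\[
\varrho_n*[v_n\cdot(p_n+\nabla f_n)]=\lambda(x,y,z)\cdot(p+\nabla\tilde f_n)+o(1)(1+|z|).
\]
For the same reasons, one integration by parts gives
\[
\nu_n\left|\varrho_n*(a:\nabla^2f_n)\right|\le C\nu_n\left(1+\|\nabla\varrho_n\|_{L^1}\right)\|\nabla f_n\|_\infty=O(\sqrt{\nu_n}).
\]
This proves \eqref{Eq:Sub}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Test} in Regimes 2 and 3]
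Lemma \ref{L:Limit} holds along every convergent sequence. It therefore implies that $H$ is continuous and that $\theta(\nu,\cdot,\cdot)\to H$ locally uniformly as $\nu\to\gamma$. The rest of (i) follows from the corresponding properties of $\theta$.

For (ii), let $f$ solve \eqref{Eq:Cell} with $\nu=\eps/\delta$ and put
\[
F(\xi)=p\cdot\xi+\delta f(\xi/\delta).
\]
The first two estimates follow from \eqref{Eq:CellBounds}. Moreover, $\mathcal H^\eps F(\xi)$ is the left side of \eqref{Eq:Cell} at $y=\xi/\delta$, with the coefficients evaluated at $(\xi,y)$ instead of $(x,y)$. By \eqref{Eq:CellBounds}, it differs from $\theta(\eps/\delta,x,p)=H(x,p)+o(1)$ by at most $C_R(|\xi-x|\wedge1)$. This completes the proof of the proposition, and with it that of Theorem \ref{T:Main}.
\end{proof}

\end{document}
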